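\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp exponents for Erd\H{o}s--Selfridge curves]{Sharp exponent bounds for Erd\H{o}s--Selfridge curves with a positive proportion of terms dropped}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks

\begin{document}

\begin{abstract}
Let $k$ be large, and drop $r$ of the factors from the Erd\H{o}s--Selfridge curve
\begin{align*}
y^\ell = x(x+1)\cdots(x+k-1).
\end{align*}
We show there is an absolute constant $c>0$ such that if $r\leq ck$, $\ell$ is prime, and the resulting curve has a rational point with $y\neq 0$, then $\ell \ll k^{1-e^{-r/k}}$. This is best possible up to the implied constant. We also show that $x$ has height at most $k^{3/2}$ at every such point. Earlier work allowed $O(k/\log k)$ factors to be dropped. The proof uses Frey curves, Fermat quotients, and an explicit uniform version of Faltings's theorem.
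\end{abstract}

\maketitle

\section{Introduction}

\subsection{History and results.}

Let $k,\ell\geq 2$ be integers, let $S\subseteq\{0,1,\ldots,k-1\}$, and consider the curve
\begin{align*}
\mathcal{C}_{S,\ell} : y^\ell = \prod_{i\in S}(x+i).
\end{align*}
We write $r=k-|S|$ for the number of dropped terms, and we call a rational point \emph{nontrivial} if $y\neq 0$. When $r=0$ this is the Erd\H{o}s--Selfridge curve. Erd\H{o}s and Selfridge \cite{ES1975} showed that it has no nontrivial integral points, and a conjecture of Sander \cite{San1999}, corrected in \cite{BS2016,Pratt2024}, lists its nontrivial rational points.

Bennett and Siksek \cite{BS2016} proved that if $r=0$, $\ell$ is prime, and there is a nontrivial point, then $\log\ell<3^k$. Das and Pratt \cite{DP2026} lowered this bound for large $k$.

\begin{theorem}[Das--Pratt]\label{thm:DP}
Let $k$ be sufficiently large, let $r=0$, and let $\ell$ be prime. If $\mathcal{C}_{S,\ell}$ has a nontrivial rational point, then
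\begin{align*}
\log\ell\ll k^6\log k\prod_{B<p\leq k}p, \qquad B=k^{1/(100\log\log k)}.
\end{align*}
\end{theorem}

The bound of Bennett and Siksek had been extended to curves with a few dropped terms by Das, Laishram and Saradha \cite{DLS2018} and by Edis \cite{Edis2019}, and Das and Pratt suggested that Theorem \ref{thm:DP} should extend in the same way. Much more is now known. Pratt \cite{Pratt2026} treated $r\leq 0.2k/\log k$ for $\ell\leq(\log\log k)^{1/5}$, and Xu \cite[Theorem 1.2]{Xu2026} then handled all exponents.

\begin{theorem}[Xu]\label{thm:Xu}
Let $A>0$, let $k$ be sufficiently large in terms of $A$, and let $r\leq Ak/\log k$. Suppose $d\geq1$, $\gcd(n,d)=1$, and $\prod_{i\in S}(n+id)$ is a $k$-smooth integer times a nonzero perfect power. Then $n+id$ is $k$-smooth for every $i\in S$, and $|n|\ll_A k$, $d\ll_A 1$.
\end{theorem}

Xu deduced Sander's conjecture for large $k$. Theorem \ref{thm:Xu} also bounds $\ell$ in terms of $A$ when $\mathcal{C}_{S,\ell}$ has a nontrivial point. We are not aware of any bound on $\ell$ for general $S$ beyond the range $r\ll k/\log k$. Our main result allows a positive proportion of the terms to be dropped.

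\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $k$ be sufficiently large, let $r\leq ck$, and let $\ell$ be prime. If $(x,y)$ is a nontrivial rational point on $\mathcal{C}_{S,\ell}$, then
\begin{align*}
\ell\ll k^{1-e^{-r/k}}.
\end{align*}
Moreover, if $x=n/d$ in lowest terms, then $|n+jd|\leq k^{3/2}$ for $0\leq j<k$. If $\ell$ is odd, then $r>k/(5\log k)$.
\end{theorem}

In particular $\ell\ll k^{r/k}$. The last assertion, which also follows from Xu's work, shows that the case $r=0$ of Theorem \ref{thm:main} contains Theorem \ref{thm:DP}. Our second result shows that the bound on $\ell$ has the correct order of magnitude.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ with the following property. Let $k$ be sufficiently large, and let $Ck/\log k\leq r\leq ck$. Then there are a prime $\ell\gg k^{1-e^{-r/k}}$ and a set $S$ with $|S|\geq k-r$ such that $\mathcal{C}_{S,\ell}$ has a nontrivial point with $x=1$.
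\end{theorem}

\begin{remark}
We prove Theorem \ref{thm:main} for the more general equation \eqref{eq:main} below, which concerns an arbitrary primitive progression and has a $\sqrt{k}$-smooth multiplier. Theorem \ref{thm:Xu} permits a $k$-smooth multiplier. In our range of $r$ we obtain this only when $\ell$ is at most a small power of $k$.
\end{remark}

\begin{remark}
The constant $c$ is very small. One would like to treat every fixed proportion less than one, but then nothing forces the smooth parts of the terms to have size near $k$, and our method fails. We also prove nothing about small $k$, where Sander's conjecture remains open.
\end{remark}

\subsection{Notation.} The letters $p$ and $q$ denote primes, $v_p$ is the $p$-adic valuation, and $\log^+t=\max(\log t,0)$. An integer is $z$-smooth if it has no prime factor exceeding $z$. We write $\operatorname{Rad}(m)$ for the product of the primes dividing $m$.

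We fix positive constants $\theta,\eta,c$, in this order, each sufficiently small in terms of those before it, and we take $k$ large in terms of all three. Implied constants are absolute. In particular, they do not depend on $\theta$, $\eta$ or $c$.

\subsection{Outline of the proof and structure of the paper.} In Section \ref{sec:reduction} we deduce Theorem \ref{thm:main} from two key propositions, which bound the height of $x$ for $\ell\leq k^\theta$ and for $\ell>k^\theta$. We also prove Theorem \ref{thm:sharp} there.

Section \ref{sec:prelim} produces almost $k$ solutions to a single system of equations with small coefficients. This part follows Pratt \cite{Pratt2024,Pratt2026} and Xu \cite{Xu2026}, except that the coefficients are now small powers of $k$, where Xu's are bounded. In Section \ref{sec:small} we treat $\ell\leq k^\theta$ by combining a descent with the bound of Yu, Yuan and Zhou \cite{YYZ2026} for the number of rational points on a curve.

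In Section \ref{sec:large} we take $\ell>k^\theta$. As in \cite{Xu2026}, Frey curves and a determinant argument show that $x$ is congruent, modulo many primes, to a rational number $x_0$ of small height. Xu concludes by finding three $i\in S$ for which the numbers $1/(x_0+i)$ form an arithmetic progression. This is not available to us in general: $x_0$ may be as large as $k^{1+\epsilon}$, and such triples are then so scarce that all of them might have been dropped. We use instead that the valuation of the product at a prime $p\leq k$ is divisible by $\ell$. For $\ell>k^{2/5}$ we lift one of the congruences to the modulus $p^2$, which makes this valuation too small. For $\ell\leq k^{2/5}$ we show that too many primes have the same Fermat quotient modulo $\ell$. These two arguments are the main new ingredients. They leave the case $-x_0\in S$, which we settle in Section \ref{sec:integer}.

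\section{Reduction to key propositions}\label{sec:reduction}

Let $(x,y)$ be a nontrivial point on $\mathcal{C}_{S,\ell}$, with $x=n/d$ in lowest terms. The fraction $d^{-|S|}\prod_{i\in S}(n+id)=y^\ell$ is reduced, so its numerator is the $\ell$-th power of an integer. We therefore study the equation
\begin{align}\label{eq:main}
\prod_{i\in S}(n+id)=bz^\ell\neq0
\end{align}
in integers. Whenever we refer to \eqref{eq:main}, it is understood that $\ell$ is prime, $d\geq1$, $\gcd(n,d)=1$, $r\leq ck$, $b$ is $\sqrt{k}$-smooth, and $x=n/d$.

\begin{proposition}\label{prop:small}
If \eqref{eq:main} holds and $\ell\leq k^\theta$, then $|n+jd|\leq k^{3/2}$ for $0\leq j<k$.
\end{proposition}

\begin{proposition}\label{prop:large}
If \eqref{eq:main} holds and $\ell>k^\theta$, then $|n+jd|\leq k^{3/2}$ for $0\leq j<k$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:small} and \ref{prop:large}]
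The propositions give the bound for $|n+jd|$, and hence $d\leq3\sqrt{k}$. Put $L=\min(\ell-1,k^{1/5})$, and let $k/L<p\leq k$. Then $p\nmid bd$, so $p$ divides between $\lfloor k/p\rfloor$ and $\lceil k/p\rceil\leq\ell-1$ of the $k$ terms. As $p>k^{4/5}$, a nonzero term is divisible by at most one such prime, and only to the first power. Since $\ell$ divides the $p$-adic valuation of the product, every term divisible by $p$ has been dropped. At most one term is zero, so Mertens' theorem gives
\begin{align*}
r\geq\sum_{k/L<p\leq k}\Big(\frac{k}{p}-2\Big)=k\log\frac{\log k}{\log(k/L)}+O\Big(\frac{k}{\log k}\Big).
\end{align*}
Hence $\log(k/L)\geq e^{-r/k}\log k-O(1)$, that is, $L\ll k^{1-e^{-r/k}}$. Since $c<1/5$, this forces $L=\ell-1$.

Now let $\ell$ be odd. If no term is zero, put $M=k$. If some term is zero, then $d=1$, and we put $M=\max_j|n+j|\geq(k-1)/2$. In both cases each prime in $(M/2,M]$ divides one or two nonzero terms, which must have been dropped. Thus $r\geq\pi(M)-\pi(M/2)>k/(5\log k)$.
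\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\ell\leq k^{1/5}$ be prime. We delete numbers from $\{1,\ldots,k\}$ so that the product of the rest is an $\ell$-th power. For each $p\in(k^{1/4},k]$, delete $p,2p,\ldots,t_pp$, where $1\leq t_p\leq\ell$ and $t_p\equiv v_p(k!)\pmod\ell$. If $p>k/\ell$ then $t_p=\lfloor k/p\rfloor$, so these numbers never exceed $k$. Their cofactors are smaller than $k^{1/4}$, so every prime $p>k^{1/4}$ now occurs in the product to a power divisible by $\ell$.

Let $q\leq k^{1/4}$ and $k^{1/4}<p\leq k^{1/2}$. Restoring $t_pp$ and deleting $t_ppq\leq k$ in its place divides the product by $q$. Fewer than $\ell k^{1/4}\leq k^{9/20}$ such exchanges make the product an $\ell$-th power, and we can use a different $p$ for each. The number of deletions is at most
\begin{align*}
\sum_{k/\ell<p\leq k}\frac{k}{p}+\ell\,\pi(k/\ell)=k\log\frac{\log k}{\log(k/\ell)}+O\Big(\frac{k}{\log k}\Big).
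\end{align*}
This is at most $r$ if $\ell\leq\delta k^{1-e^{-r/k}}$ for a small absolute constant $\delta>0$. When $C$ is large, Bertrand's postulate gives such a prime with $\ell\geq\frac12\delta k^{1-e^{-r/k}}$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

From now on we fix a solution of \eqref{eq:main}. A prime $p>k$ divides at most one of the terms $n+id$, so for $i\in S$ we can write
\begin{align*}
n+id=\pm a_iz_i^\ell,
\end{align*}
where $a_i\geq1$ is $k$-smooth and coprime to $d$, and the $z_i\geq1$ are pairwise coprime and have no prime factor $\leq k$. The first lemma is a familiar device of Erd\H{o}s (compare \cite[Lemma 2]{ES1975}).

\begin{lemma}\label{lem:I}
There is a set $I\subseteq S$ with $|I|\geq|S|-\pi(k)$ such that, for every prime power $p^j$, at most $k/p^j$ indices $i\in I$ have $p^j\mid a_i$.
\end{lemma}
\begin{proof}
For each $p\leq k$, remove an index at which $v_p(a_i)$ is largest. The indices with $p^j\mid a_i$ lie in one class modulo $p^j$. There are at most $\lceil k/p^j\rceil$ of them, and if there are any, then one has been removed.
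\end{proof}

The letter $I$ always refers to this set. We next record a theorem of Darmon and Merel \cite[Main Theorem]{DM1997}.

\begin{lemma}\label{lem:DM}
If $\ell\geq3$, then three distinct nonzero $\ell$-th powers of integers never form an arithmetic progression.
\end{lemma}

The following lemma is essentially \cite[Lemma 2.1]{Xu2026}. Put
\begin{align*}
\Omega=\sum_{p\leq k,\ p\mid d}\frac{\log p}{p}.
\end{align*}

\begin{lemma}\label{lem:sizes}
We have
\begin{align*}
\sum_{i\in S}\log^+\frac{k}{a_i}\ll k,\qquad \sum_{i\in I}\log^+\frac{a_i}{k}+k\Omega\leq2ck\log k.
\end{align*}
\end{lemma}
\begin{proof}
Fix $a\leq k$ and put $L=\lceil k/a\rceil$. The indices with $a_i=a$ lie in one class modulo $a$, so the numbers $(n+id)/a=\pm z_i^\ell$ lie in a progression of length $L$. We claim there are $\ll L/(\log2L)^3$ of them. For odd $\ell$ this follows from Lemma \ref{lem:DM}, because a subset of $\{1,\ldots,L\}$ without three-term progressions has size $\ll L\exp(-(\log L)^{\delta})$ for an absolute $\delta>0$ \cite{KM2023}. For $\ell=2$ it holds because a progression of length $L$ contains $\ll L^{7/10}$ squares \cite{BGP1992}. Grouping the $a$ according to $2^j\leq k/a<2^{j+1}$, we bound the first sum by $O(k\sum_{j\geq0}(j+1)^{-2})$.

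By Lemma \ref{lem:I} and Mertens' theorem,
\begin{align*}
\sum_{i\in I}\log a_i\leq k\sum_{p\leq k,\ p\nmid d}\frac{\log p}{p-1}\leq k\log k-k\Omega+O(k).
\end{align*}
Subtracting $|I|\log k$ and adding the first estimate, we bound the left side of the second inequality by $r\log k+O(k)$.
\end{proof}

We now look for terms whose smooth parts have a large common factor, adapting \cite[Lemma 2.2]{Xu2026}. Let $\mathcal{A}$ be the set of primes in $(k^{0.61},k^{0.65}]$.

\begin{lemma}\label{lem:sextuples}
There are integers $0=t_1<t_2<\cdots<t_6$ and nonzero integers $\mu_1,\ldots,\mu_6$, all of absolute value at most $k^{O(\eta)}$, and a set $\mathcal{P}$ of at least $k^{1-O(\eta)}$ pairs of integers $(i,f)$, with these properties.
\begin{enumerate}
\item We have $i+t_jf\in S$ and $n+(i+t_jf)d=f\mu_jz_{i+t_jf}^\ell$ for $1\leq j\leq6$.
\item We have $k^{1-O(\eta)}\leq f\leq k$, and $f$ has a prime factor in $\mathcal{A}$.
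\item Different pairs have different values of $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:sizes}, at least $0.995k$ indices $i\in I$ satisfy $k^{1-\eta}\leq a_i\leq k^{1+\eta}$. Suppose that for $K$ of them $a_i$ has no prime factor in $\mathcal{A}$. Lemma \ref{lem:I} gives
\begin{align*}
(1-\eta)K\log k\leq k\sum_{p\leq k,\ p\notin\mathcal{A}}\frac{\log p}{p-1}=0.96k\log k+O(k),
\end{align*}
so $K\leq0.965k$.

Let $\mathcal{B}$ be the set of primes $q\nmid d$ in $(k^{3\eta},k^{A\eta}]$, where $A=3e^{201}$. Since $\Omega\leq2c\log k$, we have $\sigma=\sum_{q\in\mathcal{B}}1/q\geq200$. If $\omega(i)$ counts the primes in $\mathcal{B}$ dividing $n+id$, then expanding the square gives
\begin{align*}
\sum_{0\leq i<k}(\omega(i)-\sigma)^2\leq\sigma k+O(|\mathcal{B}|^2).
\end{align*}
Hence $\omega(i)=0$ for at most $k/100$ indices.

It follows that at least $k/50$ indices $i\in I$ have $k^{1-\eta}\leq a_i\leq k^{1+\eta}$, with $a_i$ divisible by a prime in $\mathcal{A}$ and by some $q_i\in\mathcal{B}$. Put $f_i=a_i/q_i\in[k^{1-O(\eta)},k^{1-2\eta}]$. Arrange these indices into disjoint sextuples, with $f_i$ constant on each. At most $5k^{1-2\eta}$ indices are left over, so there are $\gg k$ sextuples.

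A sextuple with common value $f$ lies in one class modulo $f$. It can thus be written as $i+t_1f,\ldots,i+t_6f$ with $t_1=0$ and $t_j\leq k/f$, and (1) holds with $\mu_j=\pm q_{i+t_jf}$. There are at most $k^{O(\eta)}$ possibilities for the $t_j$ and $\mu_j$, and we keep the most frequent one.
\end{proof}

For $(i,f)\in\mathcal{P}$ we put $U(i,f)=(x+i)/f$, so that
\begin{align}\label{eq:U}
U(i,f)+t_j=\mu_jz_{i+t_jf}^\ell/d\qquad(1\leq j\leq6).
\end{align}
Both key propositions are proved by finding many points of $\mathcal{P}$ on a line.

\begin{lemma}\label{lem:line}
Let $1\leq H\leq\sqrt{k}$, and suppose a line contains at least $k/H$ points of $\mathcal{P}$. Then it has the form $x_0+i=\alpha f/\gamma$, with integers $1\leq|\alpha|,\gamma\leq2H$. If $x_0=u/v$ in lowest terms with $v\geq1$, then $v\mid\gamma$ and $|u+jv|\leq6Hk$ for $0\leq j<k$.
\end{lemma}
\begin{proof}
Each value of $i$ occurs at most once in $\mathcal{P}$, and each value of $f$ at most $k/f+1\leq k^{O(\eta)}$ times. So the line is parallel to neither axis, and it has the stated form with $\alpha,\gamma$ coprime. Consecutive integer points on it differ by $(\alpha,\gamma)$, whence $|\alpha|,\gamma\leq2H$. Finally, $\gamma x_0=\alpha f-\gamma i$ is an integer of absolute value at most $4Hk$.
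\end{proof}

The last lemma of this section contains all that we need from level lowering. The same combination of ingredients is used in \cite[Section 3]{Xu2026}.

\begin{lemma}\label{lem:modular}
Let $\ell>163$ be prime, and let $D\geq2$ be even and coprime to $\ell$. Consider the triples of nonzero integers with $A+B+C=0$ such that every prime $p\nmid D$ divides at most one of $A,B,C$ and satisfies $\ell\mid v_p(ABC)$. These triples can be divided into $O(D^2)$ classes so that, for each class and each prime $q\nmid D\ell$, the point $(A:B)\in\mathbb{P}^1(\mathbb{F}_q)$ takes
\begin{align}\label{eq:few values}
\ll(q/\ell+\sqrt{q})(\log q)^2
\end{align}
values. In particular, it takes at most $q^{2/3}$ values if $q_0<q<\ell$, where $q_0$ is an absolute constant.
\end{lemma}
\begin{proof}
Remove the common factor of $A,B,C$, and permute and change signs so that $A\equiv-1\pmod4$ and $B$ is even. The Frey curve $E:Y^2=X(X-A)(X+B)$ has conductor exponent at most $5$ at $2$. It is semistable at each odd prime $p$, where its minimal discriminant has valuation $2v_p(ABC)$ (see \cite{Kra1997}). By Mazur's theorem \cite{Maz1978}, $E[\ell]$ is irreducible.

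Modularity and level lowering, in the form given in \cite[Section 2]{BS2020}, now provide a newform $\sum c_m\exp(2\pi im\tau)$ of weight $2$ and level dividing $32D$, and a prime $\lambda\mid\ell$ of its coefficient field, such that $a_q(E)\equiv c_q\pmod\lambda$ whenever $q\nmid D\ell$ is a prime of good reduction. Up to conjugacy there are at most $\dim S_2(\Gamma_0(32D))\ll D^2$ choices for the newform and $\lambda$. These define the classes.

Fix a class and a prime $q\nmid D\ell$, which we may take to exceed $3$. Bad reduction at $q$ accounts for three values of $(A:B)$. Otherwise $a_q(E)$ is determined modulo $\ell$, so it takes at most $4\sqrt{q}/\ell+1$ values. The number of elliptic curves over $\mathbb{F}_q$ with a given trace is $\ll\sqrt{q}(\log q)^2$, by \cite[Proposition 1.9]{Len1987}. Each $j$-invariant arises from at most six values of $(A:B)$, and \eqref{eq:few values} follows.
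\end{proof}

\section{Proof of Proposition \ref{prop:small}}\label{sec:small}

We use the following consequence of the main theorem of Yu, Yuan and Zhou \cite[Theorem 1.3]{YYZ2026}.

\begin{lemma}\label{lem:YYZ}
Let $X/\mathbb{Q}$ be a smooth projective curve of genus $g\geq2$ whose Jacobian has Mordell--Weil rank $\rho$. Then $\#X(\mathbb{Q})\leq10^{13}g^{8+3\rho/g}$.
\end{lemma}

The curve in the next lemma also appears in \cite[(2.8)]{Xu2026}, where it is used for bounded $\ell$. We need a bound for its number of points that is polynomial in all the parameters.

\begin{lemma}\label{lem:count}
Let $X$ be the smooth projective model of
\begin{align*}
\frac{\mu_1\mu_2\mu_3}{\mu_4\mu_5\mu_6}V^\ell=\frac{(U+t_1)(U+t_2)(U+t_3)}{(U+t_4)(U+t_5)(U+t_6)},
\end{align*}
and put $\Delta=2\ell\prod_j|\mu_j|\prod_{j<j'}(t_{j'}-t_j)$. Then $\#X(\mathbb{Q})\leq\Delta^{O(1)}$.
\end{lemma}
\begin{proof}
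The curve is a cyclic cover of the line of degree $\ell$ with six branch points, so its genus is $g=2(\ell-1)\geq2$. It has good reduction at the primes not dividing $\Delta$. We bound the rank $\rho$ of its Jacobian $J$ by the usual descent for cyclic covers \cite{PS1997}.

Let $\zeta$ be a primitive $\ell$-th root of unity, and put $K=\mathbb{Q}(\zeta)$. The map $V\mapsto\zeta V$ makes $\mathbb{Z}[\zeta]$ act on $J$ over $K$. The $K$-vector space $J(K)\otimes\mathbb{Q}$ carries a semilinear action of $\operatorname{Gal}(K/\mathbb{Q})$, so by Galois descent it has dimension $\rho$. With $\phi=1-\zeta$, it follows that $\rho\leq\dim_{\mathbb{F}_\ell}J(K)/\phi J(K)$.

The kernel $J[\phi]$ has order $\ell^4$ and is generated by differences of the six ramification points, which are rational. Over $K$ it is therefore isomorphic to four copies of the group of $\ell$-th roots of unity. Let $\Sigma$ be the set of primes of $K$ dividing $\Delta$. Kummer theory embeds $J(K)/\phi J(K)$ in $G^4$, where $G$ is the group of classes in $K^\times/K^{\times\ell}$ whose valuations outside $\Sigma$ are divisible by $\ell$. By the unit theorem,
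\begin{align*}
\dim_{\mathbb{F}_\ell}G\leq\ell+|\Sigma|+\frac{\log h_K}{\log\ell},
\end{align*}
where $h_K$ is the class number.

Every ideal class contains an ideal of norm at most $\ell^{\ell/2}$, by Minkowski's theorem, and there are at most $(\pi^2/6)^\ell T^2$ ideals of norm at most $T$. Hence $\log h_K\ll\ell\log\ell$. A prime $p\neq\ell$ has residue degree greater than $\log\ell/\log p$ in $K$, so $|\Sigma|\leq1+\ell\log\Delta/\log\ell$. Altogether $\rho/g\ll\log\Delta/\log\ell$, and Lemma \ref{lem:YYZ} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
By \eqref{eq:U}, each $U(i,f)$ with $(i,f)\in\mathcal{P}$ is the $U$-coordinate of a rational point on $X$. We have $\Delta\leq\ell k^{O(\eta)}\leq k^{O(\theta)}$. By Lemma \ref{lem:count}, some value $U$ is therefore taken by at least $k^{1-O(\theta)}$ pairs. These pairs lie on the line $x+i=Uf$. Lemma \ref{lem:line} applies with $x_0=x$ and $H=k^{O(\theta)}$, and gives $|n+jd|\leq k^{1+O(\theta)}\leq k^{3/2}$.
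\end{proof}

\section{Reduction of Proposition \ref{prop:large} to Proposition \ref{prop:integer}}\label{sec:large}

In this section $\ell>k^\theta$. Note that every quantity of size $k^{O(\eta)}$ is then smaller than $\ell$. One case of the argument is postponed to Section \ref{sec:integer}.

\begin{proposition}\label{prop:integer}
Suppose \eqref{eq:main} holds and $\ell>k^\theta$. Let $j_0\in S$, and put $N=n+j_0d$. Then the product of the primes $q\leq k$ not dividing $dN\ell$ exceeds $k^\theta$.
\end{proposition}

\subsection{Approximating $x$ by a rational number of small height}

Put $D=2t_2t_3(t_3-t_2)|\mu_1\mu_2\mu_3|$. For $(i,f)\in\mathcal{P}$ and $U=U(i,f)$, the integers
\begin{align*}
A=(t_3-t_2)dU,\qquad B=-t_3d(U+t_2),\qquad C=t_2d(U+t_3)
\end{align*}
sum to zero, and by \eqref{eq:U} they satisfy the hypothesis of Lemma \ref{lem:modular}. Replace $\mathcal{P}$ by the set of pairs in the most frequent class. It still has at least $k^{1-O(\eta)}$ elements. If $q\nmid dD\ell$, then $U$ is $q$-integral, and $(A:B)$ determines $U$ modulo $q$. Thus
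\begin{align}\label{eq:Lambda}
U(i,f)\bmod q\in\Lambda_q\qquad\text{for all }(i,f)\in\mathcal{P},
\end{align}
where the size of $\Lambda_q\subseteq\mathbb{F}_q$ is bounded as in Lemma \ref{lem:modular}.

The next lemma is a version of the first step of \cite[Proposition 4.1]{Xu2026}; see also Walsh \cite{Wal2014}.

\begin{lemma}\label{lem:determinant}
Some line contains at least $k^{1-O(\eta)}$ points of $\mathcal{P}$.
\end{lemma}
\begin{proof}
Let $\mathcal{Q}$ be the set of primes $q\nmid dD$ in $(k^\eta,k^{1.2\eta}]$. Since $\Omega\leq2c\log k$, we have $\sum_{q\in\mathcal{Q}}(\log q)/q\geq1$, and so $\sum_{q\in\mathcal{Q}}\log q\geq k^\eta$. Put $h=\lfloor k^{0.8\eta}\rfloor$. For $q\in\mathcal{Q}$, the polynomial
\begin{align*}
F_q(X,Y)=\prod_{\lambda\in\Lambda_q}(x+X-\lambda Y)\in\mathbb{F}_q[X,Y]
\end{align*}
is nonzero, has degree at most $q^{2/3}$ and hence at most $h$, and vanishes on $\mathcal{P}$.

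Suppose no nonzero rational polynomial of degree at most $2h$ vanishes on $\mathcal{P}$. Then the $M=\binom{2h+2}{2}$ monomials of degree at most $2h$, evaluated at $M$ suitable points of $\mathcal{P}$, form a nonsingular matrix. Its determinant has absolute value at most $M!\,k^{2hM}$. Modulo $q$, the multiples of $F_q$ give a kernel of dimension at least $\binom{h+2}{2}\geq M/4$. The determinant is therefore divisible by $q^{\lceil M/4\rceil}$ for each $q\in\mathcal{Q}$. We obtain $k^\eta/4\leq2h\log k+\log M$, which is false.

So $\mathcal{P}$ lies on a curve of degree at most $2h$, and one of its irreducible components over $\mathbb{Q}$ contains at least $k^{1-O(\eta)}$ points of $\mathcal{P}$. By \cite[Theorem 3]{CCDN2020}, an irreducible affine curve of degree $\delta$ has $\ll\delta^3k^{1/\delta}(\log k+\delta)$ integer points with coordinates at most $k$ in absolute value. Hence this component is a line.
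\end{proof}

Let $\mathcal{L}$ be the set of points of $\mathcal{P}$ on this line, and choose $H$ with $k^\eta\leq H\leq k^{O(\eta)}$ and $|\mathcal{L}|\geq k/H$. Take $\alpha,\gamma,u,v$ from Lemma \ref{lem:line}, and put
\begin{align*}
N=nv-ud,\qquad m_j=u+jv.
\end{align*}
Then $|m_j|\leq6Hk$ for $0\leq j<k$, and
\begin{align}\label{eq:N}
v(n+jd)=N+dm_j.
\end{align}
The points of $\mathcal{L}$ have distinct values of $f$, and they satisfy
\begin{align}\label{eq:U on line}
U(i,f)=\frac{\alpha}{\gamma}+\frac{N}{dvf}.
\end{align}

\begin{lemma}\label{lem:R}
The product $R$ of the primes $q\leq k$ not dividing $dN\ell$ is at most $k^{O(\eta)}$.
\end{lemma}
\begin{proof}
The primes dividing $D\gamma$ and the primes $q\leq q_0$ contribute at most $k^{O(\eta)}$. Let $q$ be any other prime factor of $R$. By \eqref{eq:Lambda} and \eqref{eq:U on line}, the values of $f$ in $\mathcal{L}$ occupy at most $|\Lambda_q|$ classes modulo $q$. If $R'\leq k$ is a product of distinct such primes, the Chinese remainder theorem gives
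\begin{align*}
\frac{k}{H}\leq2k\prod_{q\mid R'}\frac{|\Lambda_q|}{q}.
\end{align*}
Taking $R'=q$ and using \eqref{eq:few values}, we find $q\leq H^3<\ell$. Hence $|\Lambda_q|\leq q^{2/3}$, and every such product $R'\leq k$ is in fact at most $8H^3$. Since $8H^6\leq k$, we can multiply in the primes one at a time, and their full product is at most $8H^3$.
\end{proof}

\subsection{Exponents greater than $k^{2/5}$}

\begin{lemma}\label{lem:very large}
If $\ell>k^{2/5}$, then $m_j=0$ for some $j\in S$.
\end{lemma}
\begin{proof}
Every $f$ in $\mathcal{L}$ has a prime factor in $\mathcal{A}$. If $\ell\in\mathcal{A}$, then at most $k^{0.39}$ of them are divisible by $\ell$. Since $\sum_{p\in\mathcal{A}}1/p<1/2$, there is a prime $p\in\mathcal{A}$, $p\neq\ell$, that divides at least $|\mathcal{L}|/p\geq k^{0.35}/H$ of them. As $f\mid n+id$, we have $p\nmid d$, and $p\nmid D\gamma$ for reasons of size.

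Since $U(i,f)$ is $p$-integral, \eqref{eq:U on line} shows that $p\mid N$. Suppose $p^2\nmid N$. The quotients $f/p$ are distinct positive integers smaller than $p$, so by \eqref{eq:U on line} the corresponding $U(i,f)$ are distinct modulo $p$. Then \eqref{eq:Lambda} and \eqref{eq:few values} give
\begin{align*}
k^{0.35}/H\leq|\Lambda_p|\ll k^{0.325}(\log k)^2,
\end{align*}
which is false. Hence $p^2\mid N$.

Assume $m_j\neq0$ for all $j\in S$. Since $|m_j|<p^2$, \eqref{eq:N} gives $v_p(n+jd)=v_p(m_j)\leq1$ for all $j\in S$. At least one of these terms is divisible by $p$. The $p$-adic valuation of the product in \eqref{eq:main} therefore lies between $1$ and $k/p+1<\ell$. This is impossible, as $p\nmid b$.
\end{proof}

\subsection{Exponents at most $k^{2/5}$}

For $a$ coprime to $\ell$, let $\chi(a)=(a^{\ell-1}-1)/\ell\bmod\ell$ be the Fermat quotient. It is a homomorphism from $(\mathbb{Z}/\ell^2\mathbb{Z})^\times$ onto $\mathbb{Z}/\ell\mathbb{Z}$ that vanishes on $\ell$-th powers. Each fibre consists of $\ell-1$ classes, which are distinct modulo $\ell$.

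\begin{lemma}\label{lem:ell squared}
If $\ell\leq k^{2/5}$, then $\ell^2\mid N$ and $\ell\nmid d$.
\end{lemma}
\begin{proof}
At most $k/\ell+1$ points $(i,f)\in\mathcal{L}$ have $\ell\mid m_i$. For the others, $m_i=v\alpha f/\gamma$ and \eqref{eq:N} give
\begin{align*}
d+\frac{N}{m_i}=\frac{\gamma\mu_1}{\alpha}z_i^\ell.
\end{align*}
The integers $\alpha,\gamma,\mu_1,z_i$ are coprime to $\ell$, so the left side lies in a fixed fibre of $\chi$.

If $\ell\nmid N$, this confines $i$ to $\ell-1$ classes modulo $\ell^2$. If $v_\ell(N)=1$, the values of the left side agree modulo $\ell$, hence modulo $\ell^2$, and $i$ lies in one class modulo $\ell$. As $\ell^2\leq k$, both cases give $|\mathcal{L}|\ll k/\ell$, which is false. Thus $\ell^2\mid N$. If $\ell\mid d$, then $\ell\mid nv$, and this is impossible because $\gcd(n,d)=1$ and $v<\ell$.
\end{proof}

\begin{lemma}\label{lem:medium}
If $\ell\leq k^{2/5}$, then $m_j=0$ for some $j\in S$.
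\end{lemma}
\begin{proof}
Assume $m_j\neq0$ for all $j\in S$, and put $\beta=\theta/12$. Consider the primes $p\nmid d$ in $(k^{1-\beta},k]$. Since $\Omega\leq2c\log k$, their reciprocals sum to at least $\beta-3c$. By Lemma \ref{lem:R} they all divide $N$, so $p\mid n+jd$ if and only if $p\mid m_j$. A nonzero $m_j$ is divisible by at most one of these primes, and only to the first power.

Let $w_p$ be the number of $j\in S$ with $p\mid m_j$. If $w_p=0$, then $p$ accounts for at least $k/p-2$ dropped indices with $m_j\neq0$. The reciprocals of such primes therefore sum to at most $2c$. Hence the set $\mathcal{T}$ of our primes with $w_p\geq1$ satisfies
\begin{align}\label{eq:T}
|\mathcal{T}|\geq k^{1-\beta}\sum_{p\in\mathcal{T}}\frac1p\geq\frac{\beta}{2}k^{1-\beta}.
\end{align}

For $p\in\mathcal{T}$, let $j_p\in S$ be an index at which $v_p(n+jd)$ is largest. These indices are distinct. At most one term is divisible by $p^2$, and $p\nmid b$, so
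\begin{align*}
a_{j_p}=p^{\nu_p}b_p,\qquad m_{j_p}=pm'_p,\qquad\nu_p\equiv1-w_p\pmod\ell,
\end{align*}
with $p\nmid b_p$. Here $1\leq w_p\leq k^\beta+1<\ell$ and $0<|m_p'|\leq6Hk^\beta<\ell$. In particular $\ell\nmid m_{j_p}$, and Lemma \ref{lem:ell squared} shows that $v(n+j_pd)\equiv dm_{j_p}\pmod{\ell^2}$ is a unit modulo $\ell$. Applying $\chi$, we obtain
\begin{align}\label{eq:chi}
w_p\chi(p)=\chi(b_p)-\chi(m'_p)+\chi(v)-\chi(d).
\end{align}

We claim that $b_p$ is usually small. A prime factor of $b_p$ does not divide $d\ell$. Either it divides $R$, or it divides $N$ and hence $m_p'$. So $\operatorname{Rad}(b_p)\leq R|m_p'|\leq k^{2\beta}$. If $b_p>k^{6\beta}$, then $b_p$ is divisible by the square of a $k^{2\beta}$-smooth integer exceeding $k^{2\beta}$. It is then divisible by $s^2$ for some integer $s\in(k^{2\beta},k^{4\beta}]$. The number of indices $j$ with $s^2\mid n+jd$ for some such $s$ is at most $\sum_s(k/s^2+1)\ll k^{1-2\beta}$.

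For the other $p\in\mathcal{T}$, the triple $(w_p,b_p,m'_p)$ takes at most $k^{10\beta}$ values. By \eqref{eq:chi}, so does $\chi(p)$. A fibre of $\chi$ contains at most $2k/\ell$ positive integers up to $k$. Therefore
\begin{align*}
|\mathcal{T}|\ll k^{1-2\beta}+k^{1+10\beta}/\ell\ll k^{1-2\beta},
\end{align*}
contrary to \eqref{eq:T}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:large}}

\begin{proof}[Proof of Proposition \ref{prop:large} assuming Proposition \ref{prop:integer}]
By Lemmas \ref{lem:very large} and \ref{lem:medium}, we have $u+j_0v=0$ for some $j_0\in S$. Then $v=1$ and $N=n+j_0d$, and Lemma \ref{lem:R} contradicts Proposition \ref{prop:integer}. So \eqref{eq:main} has no solutions at all with $\ell>k^\theta$, and the proposition holds.
\end{proof}

\section{Proof of Proposition \ref{prop:integer}}\label{sec:integer}

Let $R$ be the product in Proposition \ref{prop:integer}, and suppose that $R\leq k^\theta$. Note that $N\neq0$ and $\gcd(N,d)=1$. Choose $\varepsilon=\pm1$ so that $0\leq j_0+\varepsilon m<k$ for all $1\leq m\leq k/3$, and for such $m$ put
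\begin{align*}
T(m)=n+(j_0+\varepsilon m)d=N+\varepsilon md.
\end{align*}
Call $m$ \emph{good} if $j_0+\varepsilon m\in I$. At most $2ck$ values of $m$ are not good. For good $m$, we write
\begin{align*}
a_{j_0+\varepsilon m}=\gcd(m,N)J(m),
\end{align*}
where $J(m)$ is a positive integer.

\subsection{Ancillary results}

If $p\mid N$ and $p\mid T(m)$, then $p\mid m$, so $v_p(J(m))\leq v_p(T(m))-1$. The other primes that can divide $J(m)$ divide $R\ell$. Lemma \ref{lem:I} therefore gives
\begin{align}\label{eq:J}
\sum_{m\text{ good}}\log J(m)\ll k\sum_p\frac{\log p}{p^2}+k\sum_{p\mid R\ell}\frac{\log p}{p}\ll k\log\log16R.
\end{align}

\begin{lemma}\label{lem:R bounded}
We have $R\ll1$.
\end{lemma}
\begin{proof}
For at least $k/10$ integers $f\leq k/9$, all of $f,2f,3f$ are good. By \eqref{eq:J}, at least half of these satisfy
\begin{align*}
D_f:=6J(f)J(2f)J(3f)\leq D_0,
\end{align*}
where $D_0=(\log16R)^{O(1)}<\ell$. The triple
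\begin{align*}
(A,B,C)=\frac{1}{\gcd(f,N)}\big(T(f),-2T(2f),T(3f)\big)
\end{align*}
sums to zero and satisfies the hypothesis of Lemma \ref{lem:modular} with $D=D_f$. Hence $\gg k/D_0^3$ values of $f$ have the same $D_f=D$ and give triples in the same class.

Let $R'$ be the product of the primes $q\mid R$ with $q>q_0$ and $q\nmid D$. Such a prime is smaller than $\ell$ and does not divide $2dN$, so $(A:B)$ determines $f$ modulo $q$. Our values of $f$ thus occupy at most $q^{2/3}$ classes modulo $q$. As $R'\leq k$, we obtain $k/D_0^3\ll k(R')^{-1/3}$. Therefore $R\ll D_0R'\ll D_0^{10}=(\log16R)^{O(1)}$, and $R\ll1$.
\end{proof}

\begin{lemma}\label{lem:divisors of d}
There is an absolute constant $Y\geq\max(R,100)$ such that, for any fixed $Y'>Y$ and all sufficiently large $k$,
\begin{align*}
\sigma:=\sum_{Y<p\leq Y',\ p\mid d}\frac1p\leq\frac1{10}.
\end{align*}
\end{lemma}
\begin{proof}
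Suppose $m$ is good and is divisible by a prime $p\mid d$ with $p>Y$. Then $\gcd(m,N)\leq k/Y$, so
\begin{align*}
\log^+\frac{k}{a_{j_0+\varepsilon m}}+\log J(m)\geq\log Y.
\end{align*}
By Lemma \ref{lem:sizes}, \eqref{eq:J} and Lemma \ref{lem:R bounded}, this happens for $\ll k/\log Y$ values of $m$. On the other hand, at least $(1-e^{-\sigma}-o(1))k/3$ integers $m\leq k/3$ are divisible by a prime counted in $\sigma$. Hence $1-e^{-\sigma}\leq O(1/\log Y)+7c$, which suffices when $Y$ is large and $c$ is small.
\end{proof}

\subsection{The proof of Proposition \ref{prop:integer}}

With these two lemmas available, we can finish by the construction of Xu \cite[Lemmas 5.1 and 5.2]{Xu2026}.

\begin{proof}[Proof of Proposition \ref{prop:integer}]
Every prime $p\neq\ell$ in $(Y,k]$ divides $dN$. Let $W=\prod_{p\leq Y}p$, let $V$ be a large absolute constant, and put $Y'=3WV$. For an integer $w\in[V,2V)$, the numbers
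\begin{align*}
s_j=1+W(w+j-2)\qquad(j=1,2,3)
\end{align*}
are pairwise coprime, at most $Y'$, and free of primes $\leq Y$. By Lemma \ref{lem:divisors of d}, the number of $w$ for which some $s_j$ is not squarefree or not coprime to $d$ is at most $3V/Y+3V/10+6\pi(Y')$. This is less than $V$ when $V$ is large.

Fix a remaining $w$, and put $\Pi=s_1s_2s_3$ and $\kappa_j=\Pi/s_j$. Then $\Pi$ is a bounded squarefree divisor of $N$, we have $\kappa_j\equiv1\pmod W$, and $1/\kappa_1,1/\kappa_2,1/\kappa_3$ form a nonconstant arithmetic progression.

We now choose a positive integer $f\leq k/(3\Pi)$. Since $\gcd(N,d)=1$, we can fix $f$ modulo $W$ so that the three numbers $T(f\kappa_j)$ are coprime to $W$. A prime $p\mid\Pi$ divides exactly two of the $\kappa_j$. By avoiding at most three classes of $f$ modulo $p$, we ensure that $p\nmid f$ and that $p^2\nmid T(f\kappa_j)$ for these two $j$. Then $v_p(T(f\kappa_j))=v_p(\kappa_j)$ for all three $j$.

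Fix one class of $f$ modulo $W\Pi$ meeting these conditions. It contains $L\gg k$ values $f\leq k/(3\Pi)$. We discard $f$ if, for some $j$,
\begin{itemize}
\item $p^2\mid T(f\kappa_j)$ for a prime $p\in(Y,k]$ not dividing $d\Pi$, or
\item $\ell\mid T(f\kappa_j)$, or
\item $f\kappa_j$ is not good.
\end{itemize}
This removes at most
\begin{align*}
3L/Y+3\pi(k)+3(L/\ell+1)+6ck
\end{align*}
values, which is less than $L$ because $c$ is small.

Take a surviving $f$. A prime $p\in(Y,k]$ with $p\nmid d\Pi\ell$ divides $N$. It therefore divides $T(f\kappa_j)$ exactly when $p\mid f$, and then only to the first power. So the $k$-smooth part of $T(f\kappa_j)$ is $\kappa_jF$, with $F$ independent of $j$. Since $\ell$ is odd, the numbers
\begin{align*}
\frac{T(f\kappa_j)}{\kappa_jF}=\frac{1}{F}\Big(\frac{N}{\kappa_j}+\varepsilon fd\Big)\qquad(j=1,2,3)
\end{align*}
are nonzero $\ell$-th powers of integers. They form an arithmetic progression, and they are distinct because $N\neq0$. This contradicts Lemma \ref{lem:DM}.
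\end{proof}

\end{document}
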